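\documentclass[amsmath,amssymb,aps,pra,onecolumn]{revtex4}
\usepackage{hyperref}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\kk}{{\vec{k}}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{Excitation Spectra and Lifetimes of Lattice Bosons at Finite Temperature
to All Orders in the Inverse Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the real-time Green function of the Bose-Hubbard model in thermal equilibrium
to all orders in the inverse dimension $1/D$, with rigorous error bounds that are independent
of the system size. The result holds at every positive temperature, for all hoppings and
chemical potentials inside the mean-field Mott lobes. Away from the band center, the particle,
hole, and thermally activated dispersions are shifted by powers of $1/D$, but their linewidths
are at most $\exp(-cD^{1/7})$. At the band center the lines are instead broadened on the scale
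$D^{-1/2}$, with a variance that we calculate explicitly.
\end{abstract}

\maketitle

\section{Introduction \label{intro}}

Bosonic atoms in a deep optical lattice realize the Bose-Hubbard (BH) model and its transition
between a Mott insulator (MI) and a superfluid (SF) \cite{fisher,jaksch,greiner}. Their
excitations can be probed by lattice modulation \cite{stoeferle} and by Bragg spectroscopy
\cite{clement}. For the MI, mean-field theory predicts a particle and a hole branch
\cite{stoof}. Gra\ss, dos Santos, and Pelster \cite{grass} obtained these branches, together
with their continuation into the SF, from a Schwinger-Keldysh calculation. Their Green function
in the MI is
\begin{equation}
\label{rpa}
G_\kk(\omega)\approx\frac{g(\omega)}{1-J_\kk\, g(\omega)},
\end{equation}
where $g$ is the Green function of one site and $J_\kk$ is the Fourier transform of the hopping.
They interpreted it as the lowest order of an expansion in the inverse dimension $1/D$. They
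evaluated the spectra only at zero temperature, and found that their time contour does not
reproduce the interacting equilibrium state at positive temperature.

Thermal spectra have been calculated with slave bosons \cite{dickerscheid}, by continuing a
second-order hopping expansion to real frequencies \cite{ohliger}, and within dynamical
mean-field theory \cite{strand}. Corrections for large coordination number can be organized in a
hierarchy of correlations \cite{navez,queisser}. These methods come without error bounds.
Rigorous work has established mean-field theory in this limit for the ground-state energy
\cite{fpp2}, and for the dynamics with errors that grow in time \cite{fpp1}. None of this
decides how long a thermal excitation lives. Some damping is expected on general grounds
\cite{nrt}, and the corrections to Eq.~(\ref{rpa}) start at order $1/D$, so one might expect a
linewidth of that order.

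Here we prove that no damping occurs at any order in $1/D$, except near the band center
$J_\kk=0$. For the exact equilibrium state, Eq.~(\ref{rpa}) holds up to a stretched-exponentially
small error once $g$ is replaced by a function $F_\kk=g+O(1/D)$, which is real and analytic
between the atomic transition frequencies. This fixes the dispersions to all orders and bounds
the linewidths by $C|J_\kk|\exp[-c(J_\kk^2D)^{1/7}]$. The result concerns the MI side of the
phase diagram. We do not treat the SF.

We set up the real-time problem in Section~\ref{form}. In Section~\ref{per} we expand a
quasi-particle operator in the hopping, using Wick ordering with respect to the exact thermal
state. Section~\ref{resum} turns this into an expansion in $1/D$. Its optimal truncation gives the
equation of motion of Section~\ref{eom}, which is our main theorem. Dispersions, linewidths, and
long-time dynamics follow in Section~\ref{res}. We compare with earlier theories in
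Section~\ref{com} and conclude in Section~\ref{sum}. The required equilibrium estimate is proved
in the Appendix.

\section{Real-Time Formalism \label{form}}

We consider the periodic lattice $\Lambda=(\mathbb{Z}/L\mathbb{Z})^D$ with $L\ge3$, set $\hbar=1$,
and write the BH Hamiltonian as $H=H_0+H_1$ with
\begin{equation}
H_0=\sum_x E(a_x^\dagger a_x),\qquad E(m)=\frac U2m(m-1)-\mu m,\qquad
H_1=-\sum_{x,y}J_{xy}a_x^\dagger a_y .
\end{equation}
Here $U>0$, and $J_{xy}$ equals $J=\kappa/2D$ for nearest neighbors and vanishes otherwise. Thus
$J_\kk=2J\sum_i\cos k_i$ lies in $[-\kappa,\kappa]$. We call
\begin{equation}
\epsilon_j=Uj-\mu,\qquad j\in\mathbb{Z},
\end{equation}
the \textit{atomic frequencies}. We assume throughout that, for some integer $n\ge1$,
\begin{equation}
\label{lobe}
\epsilon_{n-1}<0<\epsilon_n,\qquad 0<\kappa\chi_n<1,\qquad
\chi_n\equiv\frac{n+1}{\epsilon_n}-\frac{n}{\epsilon_{n-1}} .
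\end{equation}
This is the interior of the $n$th mean-field Mott lobe. The inverse temperature
$0<\beta<\infty$ is arbitrary, and $\langle\bullet\rangle$ is the thermal average with the full
Hamiltonian. The positive constants $c$ and $C$ may change from line to line. They depend on
$U,\mu,\kappa,\beta$, but never on $D$, $L$, $\kk$, or the frequency.

The dynamics is $A(t)=e^{-i\LL t}A$ with the Liouvillian $\LL A=[A,H]$. In an eigenbasis of $H$
one verifies that $\LL$ is self-adjoint for the Kubo-Mori scalar product \cite{mori}
\begin{equation}
\label{kubo}
(A,B)=\int_0^\beta \mathrm{d}\tau\,\langle e^{\tau H}A^\dagger e^{-\tau H}B\rangle,
\qquad\text{and that}\qquad (A,\LL B)=\langle[B,A^\dagger]\rangle .
\end{equation}
We write $\|A\|^2=(A,A)$. If $A^{(u)}$ is the translate of $A$ by $u$, we put
$A_\kk=|\Lambda|^{-1/2}\sum_u e^{-i\kk\cdot u}A^{(u)}$. The choice $A=a_0$ gives $a_\kk$. The
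retarded Green function $G^{\rm R}_\kk(t)=i\theta(t)\langle[a_\kk(t),a_\kk^\dagger]\rangle$ has
the Fourier transform
\begin{equation}
\label{G}
G_\kk(\omega)=\big(\LL a_\kk,(\LL-\omega)^{-1}a_\kk\big)
=\int\frac{\rho_\kk(\mathrm{d}\omega')}{\omega'-\omega},\qquad
\rho_\kk(\mathrm{d}\omega')=\omega'\sigma_\kk(\mathrm{d}\omega').
\end{equation}
Here $\rho_\kk$ is the spectral function and $\sigma_\kk\ge0$ is the spectral measure of $\LL$ in
the vector $a_\kk$. Without hopping, $G_\kk$ reduces to
\begin{equation}
g(\omega)=\sum_{m\ge0}\frac{r_m}{\epsilon_m-\omega},\qquad r_m=(m+1)(p_m-p_{m+1}),\qquad
p_m=\frac{e^{-\beta E(m)}}{\sum_{m'} e^{-\beta E(m')}} .
\end{equation}
The weight $r_m$ has the sign of $\epsilon_m$.

\section{Perturbation Theory \label{per}}

As an auxiliary device we give each lattice direction its own complex hopping $J_i$, and we write
$|J|_1=2\sum_i|J_i|$. All expressions, including adjoints, are continued analytically from real
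$J_i$. We fix $\kappa_1$ with $\kappa<\kappa_1<1/\chi_n$.

We decompose $a_x=\sum_{m\ge0}b_{xm}$, where $b_{xm}=\sqrt{m+1}\,|m\rangle\langle m+1|$ acts at
site $x$ and obeys $[b_{xm},H_0]=\epsilon_mb_{xm}$. We call the symbols $b_{xm}$ and
$b^\dagger_{xm}$ \textit{letters}, and $m$ their \textit{level}. A \textit{word} $w$ is a formal
ordered product of $|w|$ letters. Its \textit{shape} is the word with the levels omitted, and its
\textit{charge} is the number of annihilators minus the number of creators. Only words of charge
zero can have a nonzero average. The Appendix proves the following estimate.

\medskip\noindent\textbf{Lemma 1.} \textit{There are constants $J_*,C_1>0$ such that the
partition function has no zeros in $\Omega=\{|J|_1<\kappa_1,\ \max_i|J_i|<J_*\}$. On $\Omega$ and
for fixed shapes,}
\begin{equation}
\label{static}
\sum_{\rm levels}|\langle w\rangle|\le d!\,C_1^d,\qquad\qquad
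\sum_u\sum_{\rm levels}|(w^{(u)},w')|\le\beta\,d!\,C_1^d .
\end{equation}
\textit{In the first bound $|w|=2d$. In the second, both words have charge one and
$|w|+|w'|=2d$.}
\medskip

By Vitali's theorem, all sums over levels below are therefore analytic in $\Omega$ and may be
differentiated term by term. For large $D$, the set $\Omega$ contains the \textit{isotropic disc}
$J_i=\kappa'/2D$ with $|\kappa'|<\kappa_1$. In particular, at the physical point,
\begin{equation}
\label{apriori}
\|a_\kk\|^2\le C,\qquad
\|\LL a_\kk\|^2=2U\langle a_0^\dagger a_0\rangle-\mu-J_\kk\le C .
\end{equation}

A \textit{kernel} is a formal sum $K=\sum_wK(w)\,w$ with bounded coefficients and bounded word
length. It represents an operator on states of finite particle number. The commutator with $H_0$
is represented by the map $\LL_0$, which multiplies a word by the sum of the frequencies
$\pm\epsilon_m$ of its letters. The commutator with $H_1$ is represented by the map $\LL_1$, which
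obeys the product rule and acts on a letter $\alpha$ at site $x$ as
\begin{equation}
\label{L1}
\LL_1\alpha=-\sum_yJ_{xy}\big(\alpha a_x^\dagger a_y-a_x^\dagger\alpha a_y
+\alpha a_xa_y^\dagger-a_x\alpha a_y^\dagger\big).
\end{equation}

The free evolution generated by $\LL_0$ does not preserve the interacting thermal state. We repair
this by Wick ordering with respect to that state. Wick polynomials for non-Gaussian states were
used in a similar spirit for cumulant hierarchies by Lukkarinen and Marcozzi \cite{wick}. For a set
$A$ of positions in $w$, let $w_A$ be the ordered subword. We define the contractions
\begin{equation}
\CC w=\sum_A\langle w_A\rangle\,w_{A^c},\qquad
\CC'w=\sum_A\langle\LL_1w_A\rangle\,w_{A^c}.
\end{equation}
Since $\CC-1$ shortens words, $W=\CC^{-1}$ exists. We denote by $\wick{K}$ the operator
represented by $WK$. The coefficient of the empty word in $\CC K$ is $\langle K\rangle$, so
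\begin{equation}
\label{centered}
\langle\wick{w}\rangle=0\quad\text{for every nonempty word }w .
\end{equation}
Stationarity of the thermal state means $\langle\LL_0w\rangle=-\langle\LL_1w\rangle$. As
frequencies are additive, this gives $\CC\LL_0=\LL_0\CC-\CC'$. Hence
\begin{equation}
\label{conj}
\LL\,\wick{K}=\wick{(\LL_0+T)K},\qquad T\equiv(\CC\LL_1-\CC')W,
\end{equation}
whenever $\LL_0K$ is again a kernel. On kernels of charge one we split off the mean-field part of
$T$:
\begin{equation}
\label{S}
T=S+V,\qquad SK\equiv-\sum_{x,y}\langle[\wick{K},a_x^\dagger]\rangle\,J_{xy}\,a_y .
\end{equation}

Let $0<\delta\le U$, and let the complex frequency $\omega$ have distance at least $\delta$ from
all atomic frequencies. On words of charge one the eigenvalues of $\LL_0$ are atomic frequencies.
So $R=(\LL_0-\omega)^{-1}$ multiplies each such word by a number of modulus at most $1/\delta$. We
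expand in $V$ by setting
\begin{equation}
\label{rec}
K_0=a_0,\qquad K_{j+1}=-VRK_j,\qquad
f^{(j)}\equiv\big\langle\big[(\wick{RK_j})_\kk,a_\kk^\dagger\big]\big\rangle .
\end{equation}
The kernel $K_j$ has charge one and word length at most $2j+1$. It vanishes to order $j$ at zero
hopping.

We need a rough bound on these terms that holds throughout $\Omega$. For kernels of word length
at most $P$ we define
\begin{equation}
\|K\|_P=\sum_{\rm shapes}\lambda^{|w|}\sup_{\rm levels}|K(w)|,\qquad\lambda^2=2C_1P^2 .
\end{equation}
There are at most $P^{2d}/(2d)!$ ways to select $2d$ letters. Thus Eqs.~(\ref{static}) and
(\ref{L1}) give
\begin{equation}
\|\CC-1\|_P\le\sum_{d\ge1}\frac{d!}{2^d(2d)!}<\frac12,\qquad
\|\CC'\|_P\le8\kappa_1C_1\sum_{d\ge1}\frac{d\,(d+1)!}{2^d(2d)!}\le C .
\end{equation}
In particular $\|W\|_P\le2$. Since $d!\,C_1^d\le\lambda^{2d}$ for $d\le P$, and a word occupies at
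most $P$ sites, kernels of charge one satisfy
\begin{equation}
\label{forms}
\sum_x|\langle[\wick{K},a_x^\dagger]\rangle|\le4P\lambda\|K\|_P,\qquad
\big|\big((\wick{K})_\kk,(\wick{K'})_\kk\big)\big|\le4\beta\|K\|_P\|K'\|_P .
\end{equation}
Both $\LL_1$ and $S$ have norm at most $4\kappa_1P\lambda^2$ on words of length at most $P-2$.
There we conclude that $\|V\|_P\le CP^3$. Choosing $P=2j+1$, we obtain
\begin{equation}
\label{rough}
\|K_j\|_P\le CQ_j,\qquad \|RK_j\|_P+|f^{(j)}|\le\frac{CQ_j}{\delta},\qquad
Q_j\equiv\Big(\frac{Cj^3}{\delta}\Big)^j,\quad Q_0\equiv1 .
\end{equation}
Here and below, fixed powers of $P$ are absorbed into the constant in $Q_j$.

\section{Resummation via Decoupled Layers \label{resum}}

The bound (\ref{rough}) contains no small parameter. We now gain a factor $D^{-1/2}$ for each
order of the hopping. Let $\partial_i$ denote the derivative with respect to $J_i$ at $J_i=0$,
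with the other hoppings arbitrary. We call a function \textit{irreducible} if $\partial_if=0$ for
all $i$. The next lemma is a quantitative form of the counting of lattice directions that
underlies $1/D$ expansions \cite{gaunt,metzner}.

\medskip\noindent\textbf{Lemma 2.} \textit{Let $f$ be analytic, irreducible, and bounded by $Q$ on
a ball $|J|_1<\kappa_0\le\kappa_1$. Let $f_\ell$ be its Taylor coefficients in $\kappa'$ along
$J_i=\kappa'/2D$. Put $C_2=e\kappa_1^2/\kappa_0^2$ and $\ell_*=\lfloor D/(4eC_2)\rfloor$. Then
$f_1=0$ and}
\begin{equation}
\label{count}
\sum_{\ell=p}^{\ell_*}|f_\ell|\kappa_1^\ell\le2Q\Big(\frac{C_2p}{D}\Big)^{p/2},\qquad
1\le p\le\ell_* .
\end{equation}

\textit{Proof.} No monomial of $f$ contains a variable to the first power. So a monomial of degree
$\ell$ involves $r\le\ell/2$ variables. Consider all monomials of degree $\ell$ that involve
exactly a given set of $r$ variables. By inclusion-exclusion, their sum is an alternating sum of
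$2^r$ values of the degree-$\ell$ part of $f$, each with at most $r$ nonzero variables. At
$J_i=\kappa_1/2D$, Cauchy's estimate bounds each value by $Q[r\kappa_1/(D\kappa_0)]^\ell$. With
$\sum_{r\le\ell/2}\binom Dr\le(2eD/\ell)^{\ell/2}$ we get
\begin{equation}
|f_\ell|\kappa_1^\ell\le Q\Big(\frac{4eD}{\ell}\Big)^{\ell/2}
\Big(\frac{\ell\kappa_1}{2D\kappa_0}\Big)^\ell=Q\Big(\frac{C_2\ell}{D}\Big)^{\ell/2}.
\end{equation}
Up to $\ell_*$, the ratio of successive bounds is at most $(eC_2\ell_*/D)^{1/2}\le1/2$.
\hfill$\Box$\medskip

If $f$ is also analytic and bounded by $Q$ on the isotropic disc, the orders above $\ell_*$
contribute at the physical point at most
\begin{equation}
\label{tail}
Q\sum_{\ell>\ell_*}(\kappa/\kappa_1)^\ell\le CQe^{-cD}.
\end{equation}

Irreducibility can be checked without diagrams. At $J_i=0$ the lattice falls into independent
\textit{layers} $x_i=l$, and each layer conserves its particle number.

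\medskip\noindent\textbf{Lemma 3.} \textit{The functions $f^{(j)}$ are irreducible. If $X$ and
$X'$ are any of the operators $\wick{K_j}$, $\wick{RK_j}$, then
$\Gamma_{XX'}\equiv(X_\kk,X'_\kk)$ obeys, with $a\equiv a_0$,}
\begin{equation}
\label{riccati}
\partial_i\Gamma_{XX'}=2\cos k_i\;\Gamma_{Xa}\Gamma_{aX'} .
\end{equation}

\textit{Proof.} At $J_i=0$ all letters of $K_j$ lie in layer $0$. We call a word \textit{mixed} if
it has letters in exactly two layers. We first show that $\partial_iK_j$ contains only mixed
words. This holds for $j=0$, and
$\partial_iK_{j+1}=-VR\,\partial_iK_j-(\partial_iV)RK_j$. Since $R$ is diagonal, two facts complete
the induction.

(i) \textit{At $J_i=0$, the map $V$ sends mixed words to sums of mixed words.} Averages factorize
over the layers. Therefore $\CC$ and $W$ are products of commuting maps that each act on the
letters of one layer. It follows that $T=\sum_lT^{(l)}$, where $T^{(l)}$ is the expression
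(\ref{conj}) for the letters in layer $l$. It leaves all other letters alone, and it gives zero if
the subword $w^{(l)}$ in that layer is empty. The term of $T^{(l)}w$ in which layer $l$ is emptied
has the coefficient $\langle\LL_1Ww^{(l)}\rangle-\langle\LL_1Ww^{(l)}\rangle=0$. Finally,
$\wick{w}$ is a product of two factors from different layers, each with zero average by
Eq.~(\ref{centered}). The commutator with $a_x^\dagger$ affects at most one of them, so $Sw=0$.

(ii) \textit{If $w$ has charge one and lies in layer $0$, then $(\partial_iV)w$ is a sum of mixed
words.} Every word $w'$ in layer $0$ has $\partial_i\langle w'\rangle=0$ and
$\langle(\partial_i\LL_1)w'\rangle=0$, because both contain the average of a single operator in
another layer. Hence $(\partial_iT)w=\CC(\partial_i\LL_1)Ww$. Each word created by
$\partial_i\LL_1$ has exactly one letter in a layer $\pm1$, and $\CC$ cannot remove it. The
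outcome is mixed unless all letters in layer $0$ are contracted. These exceptional terms add up to
\begin{equation}
-\sum_{x,y}(\partial_iJ_{xy})\Big(\langle[\wick{w},a_x^\dagger]\rangle\,a_y
+\langle[\wick{w},a_x]\rangle\,a_y^\dagger\Big).
\end{equation}
The second average vanishes by number conservation. The remaining term equals $(\partial_iS)w$,
so it cancels in $V=T-S$.

Thus $\partial_iX$ is a sum of products of two factors with zero average in different layers.
Pairing such a product with an operator from a single layer gives zero. Together with
$\partial_i\langle w'\rangle=0$, this proves $\partial_if^{(j)}=0$. It also shows that only the
derivative of the Boltzmann weights contributes to $\partial_i\Gamma_{XX'}$. That derivative
inserts $\sum_{x,y}(\partial_iJ_{xy})a_x^\dagger a_y$ at a freely integrated imaginary time.
Number conservation forces $x$ into the layer of $X'$, and $y$ into the layer of the translate
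$X^{(u)}$. By periodicity in imaginary time the two time integrals factorize:
\begin{equation}
\partial_i(X^{(u)},X')=\sum_{x,y}(\partial_iJ_{xy})\,(X^{(u)},a_y)\,(a_x,X').
\end{equation}
Fourier transformation gives Eq.~(\ref{riccati}). \hfill$\Box$\medskip

We now apply both lemmas to $X=\wick{K_j}$, for large $D$ and $1\le j\le CD^{1/7}$. We choose
$\kappa_0$, independently of $D$, so small that the ball $|J|_1<\kappa_0$ lies in $\Omega$ and
$|J_\kk\Gamma_{aa}|\le1/2$ on it. On this ball we put
\begin{equation}
Y=1+J_\kk\Gamma_{aa},\qquad v=\Gamma_{aX}/Y,\qquad\bar v=\Gamma_{Xa}/Y,\qquad
h=\Gamma_{XX}-J_\kk Yv\bar v .
\end{equation}
Equation (\ref{riccati}) gives $\partial_iY=2\cos k_i\,\Gamma_{aa}Y$, and then
$\partial_iv=\partial_i\bar v=\partial_ih=0$. By Eqs.~(\ref{forms}) and (\ref{rough}), the
functions $v$ and $\bar v$ are bounded by $CQ_j$, and $h$ is bounded by $CQ_j^2$. They vanish to
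the orders $j$, $j$, and $2j$, respectively.

Let $v_*,\bar v_*,h_*$ be their Taylor polynomials of degree $\ell_*$ in $\kappa'$. By Lemma~2,
both $|v_*\bar v_*|$ and $|h_*|$ are at most $CQ_j^2(Cj/D)^j$ on the whole isotropic disc. The
function $\Gamma_{XX}-h_*-J_\kk Yv_*\bar v_*$ is analytic and bounded by $CQ_j^2$ on that disc, and
its Taylor series starts above order $\ell_*$. By Eq.~(\ref{tail}), it is at most $CQ_j^2e^{-cD}$
at the physical point. Since $e^{-cD}\le(j/D)^j$, we arrive at
\begin{equation}
\label{small}
\|(\wick{K_j})_\kk\|\le Cq_j^{j/2},\qquad
\|(\wick{RK_j})_\kk\|+|f^{(j)}|\le\frac C\delta\,q_j^{j/2},\qquad
q_j\equiv\frac{C_3j^7}{\delta^2D}.
\end{equation}
The bound for $RK_j$ follows by the same argument. The bound for $f^{(j)}$ follows directly from
Lemmas 2 and 3 and Eq.~(\ref{tail}). For $j=0$ these bounds hold with $q_0^0=1$.

\section{Equation of Motion \label{eom}}

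The bounds (\ref{small}) decrease up to an order $j\sim(\delta^2D)^{1/7}$, where we truncate the
expansion. To state the result, let $F_\kk^{[\ell]}(\omega)$ be the term of order $\kappa^\ell$ in
the hopping expansion of $G_\kk/(1+J_\kk G_\kk)$, continued analytically to real $\omega$.

\medskip\noindent\textbf{Theorem.} \textit{Assume Eq.~(\ref{lobe}) and $0<\beta<\infty$. There is
a constant $C_0$ such that the following holds for $0<\delta\le U$, $\delta^2D\ge C_0$, all $L$, and
all $\kk$. For $\omega$ at distance at least $\delta$ from the atomic frequencies there are
operators $B_\kk(\omega)$ with $\|B_\kk\|\le C/\delta$, and an analytic function
$F_\kk(\omega)=\langle[B_\kk,a_\kk^\dagger]\rangle$ that is real for real $\omega$, such that}
\begin{equation}
\label{main1}
\big\|(\LL-\omega)B_\kk-(1-J_\kk F_\kk)\,a_\kk\big\|\le\eta,\qquad
\eta\equiv C\exp\big[-c(\delta^2D)^{1/7}\big].
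\end{equation}
\textit{For nonreal $\omega$ the exact Green function satisfies}
\begin{equation}
\label{main2}
\big|(1-J_\kk F_\kk)\,G_\kk-F_\kk\big|\le\frac{C\eta}{|\mathrm{Im}\,\omega|}.
\end{equation}
\textit{Moreover, $F^{[0]}_\kk=g$ and $F^{[1]}_\kk=0$, and for every $N\ge1$ there is a constant
$C(N)$ such that}
\begin{equation}
\label{main3}
\Big|F_\kk-\sum_{\ell=0}^NF_\kk^{[\ell]}\Big|\le\frac{C(N)}{\delta\,(\delta^2D)^{(N+1)/2}}
\qquad\text{for }\delta^2D\ge C(N).
\end{equation}

\textit{Proof.} Let $M$ be the largest integer with $q_M\le e^{-2}$, and set
\begin{equation}
K=\sum_{j<M}RK_j,\qquad B_\kk=(\wick{K})_\kk,\qquad F_\kk=\sum_{j<M}f^{(j)} .
\end{equation}
For real $\omega$ all kernels are real and invariant under $x\to-x$, so $F_\kk$ is real. The
recursion (\ref{rec}) telescopes to $(\LL_0+V-\omega)K=a_0-K_M$. The Fourier transform of $SK$ is
$-J_\kk F_\kk a_\kk$. Hence Eq.~(\ref{conj}) yields the exact equation of motion
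\begin{equation}
\label{exact}
(\LL-\omega)B_\kk=(1-J_\kk F_\kk)\,a_\kk-(\wick{K_M})_\kk .
\end{equation}
By Eq.~(\ref{small}), the last term has norm at most $Ce^{-M}$, and
$\|B_\kk\|\le C\delta^{-1}\sum_je^{-j}$. This proves Eq.~(\ref{main1}). To obtain
Eq.~(\ref{main2}), we apply $(\LL-\omega)^{-1}$, take the scalar product with $\LL a_\kk$, and use
Eqs.~(\ref{kubo}), (\ref{G}), and (\ref{apriori}).

At fixed $M$, Eq.~(\ref{exact}) holds for all smaller hoppings as well, and its last term is
$O(\kappa^M)$. So $F_\kk$ and $G_\kk/(1+J_\kk G_\kk)$ have the same Taylor coefficients below order
$M$. The first-order coefficient vanishes by Lemmas 2 and 3. Now let $M>N$. For $j\le N$, Lemma~2
and Eq.~(\ref{tail}) bound the orders above $N$ in $f^{(j)}$ by
$C(N)\delta^{-j-1}D^{-(N+1)/2}$. For $N<j<M$, we use Eq.~(\ref{small}) with
$q_j^{j/2}\le q_j^{(N+1)/2}e^{N+1-j}$. Summing over $j$ gives Eq.~(\ref{main3}). \hfill$\Box$

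\section{Results \label{res}}

From now on the constants may also depend on the branch index $m$. All bounds remain uniform in
$L$, so they also apply in the thermodynamic limit.

\subsection{MI spectra at finite temperature}

We first locate the roots of the lowest-order equation $1=J_\kk g(\omega)$. The Appendix shows
$0<g(0)\le\chi_n$, so $J_\kk g(0)<1$. For $J_\kk>0$ and $J_\kk<0$, respectively, the functions
\begin{equation}
\frac{g-1/J_\kk}{\omega}=\sum_m\frac{r_m/\epsilon_m}{\epsilon_m-\omega}
-\frac{1/J_\kk-g(0)}{\omega},\qquad
\omega\Big(g-\frac1{J_\kk}\Big)=\sum_m\frac{r_m\epsilon_m}{\epsilon_m-\omega}-1-\frac\omega{J_\kk}
\end{equation}
map the upper half-plane into itself. Their zeros are therefore real and simple, and they
interlace with the poles. After discarding the zero $\omega=0$ of the second function, we find
exactly one root $\omega_m^0$ for each $m\ge0$. It behaves as
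$\omega^0_m=\epsilon_m-r_mJ_\kk+O(J_\kk^2)$ for small $J_\kk$. Both $\omega_m^0$ and the weight
$Z_m^0=1/[J_\kk^2g'(\omega_m^0)]$ are continuous for $-\kappa\le J_\kk\le\kappa$, and both have the
sign of $\epsilon_m$.

For $J_\kk\neq0$ no root meets an atomic frequency. Indeed, the $\epsilon_j$ with $j\ge0$ are poles
of $g$, while for $x=\epsilon_0-\omega\ge U$ we have
\begin{equation}
0\le g(\omega)=\frac{p_0}{x}+\sum_{m\ge1}\frac{p_m(x-U)}{(Um+x)(Um-U+x)}\le\frac1U<\frac1\kappa .
\end{equation}
By compactness and the behavior at small $J_\kk$, we can thus choose $\delta=c|J_\kk|$ with two
properties. The disc $|\omega-\omega_m^0|\le2\delta$ keeps a distance $\delta$ from all atomic
frequencies, and $|1-J_\kk g|\ge c|\omega-\omega_m^0|/\delta$ holds on it.

On this disc Eq.~(\ref{main3}) gives $|J_\kk(F_\kk-g)|\le C/(J_\kk^2D)$. Let $J_\kk^2D$ exceed a
sufficiently large constant. By Rouch\'e's theorem, $1-J_\kk F_\kk$ then has exactly one zero
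$\omega_m(\kk)$ in the disc. It is real, because nonreal zeros come in conjugate pairs. With
$Z_m=1/[J_\kk^2F_\kk'(\omega_m)]$ and Cauchy's estimate we find
\begin{equation}
\label{disp}
\omega_m=\omega_m^0+O\Big(\frac1{|J_\kk|D}\Big),\qquad Z_m=Z_m^0+O\Big(\frac1{J_\kk^2D}\Big).
\end{equation}
Taking larger $N$ in Eq.~(\ref{main3}) determines both quantities to any order in $1/D$. For
$|\omega-\omega_m|\le\delta$, the minimum and maximum principles also give
\begin{equation}
\label{local}
|1-J_\kk F_\kk|\ge c\,\frac{|\omega-\omega_m|}{\delta},\qquad
\frac{F_\kk}{1-J_\kk F_\kk}=\frac{Z_m}{\omega_m-\omega}+O(1/\delta).
\end{equation}
As $\beta\to\infty$, the roots $\omega^0_n$ and $\omega^0_{n-1}$ become the particle and hole
dispersions of Ref.~\cite{grass}. The other branches are thermally activated.

\subsection{Linewidths}

At $\omega=\omega_m$, Eq.~(\ref{main1}) implies
\begin{equation}
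\|B_\kk(t)-e^{-i\omega_mt}B_\kk\|\le\eta|t| .
\end{equation}
Since $\|B_\kk\|\ge|F_\kk|/\|\LL a_\kk\|\ge c/|J_\kk|$, this operator annihilates a quasi-particle
whose lifetime is at least $c|J_\kk|^{-1}\exp[c(J_\kk^2D)^{1/7}]$.

The spectral function is correspondingly sharp. Take a real $\omega$ with
$|\omega-\omega_m|\le\delta$, and let $\Pi$ be the spectral projection of $\LL$ onto
$[\omega-\delta\eta,\omega+\delta\eta]$. Applying $\Pi$ to Eq.~(\ref{main1}) gives
$|1-J_\kk F_\kk|\,\|\Pi a_\kk\|\le\delta\eta\|B_\kk\|+\eta\le C\eta$. By Eq.~(\ref{local}), this
interval has $\sigma_\kk$-measure at most $C\delta^2\eta^2/(\omega-\omega_m)^2$. Summing over
adjacent intervals, we obtain
\begin{equation}
\label{width}
\sigma_\kk\big(\{\gamma<|\omega-\omega_m|\le\delta\}\big)\le
\frac{C|J_\kk|}{\gamma}\,\exp\big[-c(J_\kk^2D)^{1/7}\big]\qquad\text{for }\gamma\ge\delta\eta .
\end{equation}
The wings of the line thus carry no more weight than those of a Lorentzian of width
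$C|J_\kk|\eta$.

To find the weight of the line, let $I_m$ be the window $|\omega-\omega_m|\le\delta\eta^{1/2}$ and
put $y=\delta\eta^{1/4}$. We evaluate $-iyG_\kk(\omega_m+iy)$ in two ways. Equations (\ref{main2})
and (\ref{local}) give $Z_m+O(\eta^{1/4})$. In the integral (\ref{G}), the window contributes
$\rho_\kk(I_m)+O(\eta^{1/4})$. The rest of the interval $|\omega'-\omega_m|\le\delta$ contributes
$O(\eta^{1/2})$ by Eq.~(\ref{width}). All other frequencies contribute $O(y/\delta)$ by
Eq.~(\ref{apriori}). Therefore
\begin{equation}
\label{weight}
\rho_\kk(I_m)=Z_m+O(\eta^{1/4}).
\end{equation}

\subsection{Long-time dynamics}

Fix $J_0>0$ and a tolerance $\varepsilon>0$. We claim that there are $m_0$ and $c>0$ such that,
for all large $D$, all $L$, and all $\kk$ with $|J_\kk|\ge J_0$,
\begin{equation}
\label{time}
\Big|G^{\rm R}_\kk(t)-i\sum_{m\le m_0}Z_me^{-i\omega_mt}\Big|\le\varepsilon
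\qquad\text{for }0<t\le\exp(cD^{1/7}).
\end{equation}
To see this, we take the scalar product of Eq.~(\ref{exact}) at $\omega=0$ with $a_\kk$. It gives
the total mass
\begin{equation}
\sigma_\kk(\mathbb{R})=\frac{g(0)}{1-J_\kk g(0)}+O(1/D)
=\sum_{m\ge0}\frac{Z_m^0}{\omega_m^0}+O(1/D).
\end{equation}
The second equality is the residue theorem, since $g=O(1/|\omega|)$ on large circles that pass
midway between its poles. The series has positive continuous terms, so it converges uniformly in
$J_\kk$ by Dini's theorem. By Eqs.~(\ref{disp}) and (\ref{weight}), the mass $s$ of $\sigma_\kk$
outside $I_0,\dots,I_{m_0}$ becomes arbitrarily small if we take first $m_0$ and then $D$ large.
In $G^{\rm R}_\kk(t)=i\int e^{-i\omega t}\rho_\kk(\mathrm{d}\omega)$ this part contributes at most
$\sqrt s\,\|\LL a_\kk\|$, by the Cauchy-Schwarz inequality. Inside $I_m$, replacing $\omega$ by
$\omega_m$ in the phase costs $O(t\sqrt\eta)$. This proves Eq.~(\ref{time}).

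\subsection{Band center}

Some restriction on $\kk$ is necessary. For $J_\kk=0$ we show that the line at $\epsilon_m$,
$m\ge0$, is broadened on the scale $D^{-1/2}$. Precisely, in the variable
$x=\sqrt D(\omega-\epsilon_m)$, every vague limit point of $\rho_\kk/r_m$ as $D\to\infty$ is a
probability measure with mean zero and variance
\begin{equation}
\label{var}
\Delta_m^2=\frac{\kappa^2}{2}\Big\{(m+1)^2\big[p_m+p_{m+1}-(p_m-p_{m+1})^2\big]
+(m+2)^2p_{m+2}+m^2p_{m-1}\Big\}>0 .
\end{equation}
Terms with a negative level are omitted.

For $J_\kk=0$, the function $F^{[2]}_\kk$ is the second-order term of $G_\kk$ itself. Expanding the
resolvent shows that its pole at $\epsilon_m$ has order at most three. The triple pole arises only
when all three free resolvents are resonant. It therefore involves only the average
$\langle\bullet\rangle_0$ without hopping, and the part
$H_{\rm r}=-\sum_{x,y,m'}J_{xy}b^\dagger_{xm'}b_{ym'}$ of $H_1$ that commutes with $H_0$. With
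$\Phi=[b_{0m},H_{\rm r}]$, the coefficient of $(\epsilon_m-\omega)^{-3}$ is
\begin{equation}
\label{triple}
\big\langle\big[[\Phi_\kk,H_{\rm r}],a_\kk^\dagger\big]\big\rangle_0
=(1-e^{-\beta\epsilon_m})\langle\Phi_\kk\Phi_\kk^\dagger\rangle_0 ,
\end{equation}
where
\begin{equation}
\Phi=-\sum_yJ_{0y}\Big([b_{0m},b_{0m}^\dagger]\,b_{ym}+b_{0m}b_{0,m+1}b^\dagger_{y,m+1}
-b_{0,m-1}b_{0m}b^\dagger_{y,m-1}\Big).
\end{equation}
Because $J_\kk=0$, subtracting the mean $r_m$ from $[b_{0m},b_{0m}^\dagger]$ does not change
$\Phi_\kk$. After this subtraction, all terms and their translates are mutually orthogonal in the
product state. Adding their squares gives
$\langle\Phi_\kk\Phi_\kk^\dagger\rangle_0=(m+1)p_m\Delta_m^2/D$, so the coefficient (\ref{triple})
equals $r_m\Delta_m^2/D$. The other Laurent coefficients are $O(1/D)$, since
$F_\kk^{[2]}=O(1/D)$ on the circle $|\omega-\epsilon_m|=U/2$.

We now use Eqs.~(\ref{main2}) and (\ref{main3}) with $N=2$, $\delta=A/\sqrt D$, and
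$\omega=\epsilon_m+i\delta$. For large $A$, every limit point $\rho_\infty$ of the rescaled
measures $\rho_\kk/r_m$ obeys
\begin{equation}
\int\frac{\rho_\infty(\mathrm{d}x)}{x-iA}=\frac1{-iA}+\frac{\Delta_m^2}{(-iA)^3}+O(A^{-4}).
\end{equation}
The measure $\rho_\infty$ is positive, and it is finite by Eq.~(\ref{apriori}). By the
Hamburger-Nevanlinna theorem \cite{akhiezer}, such an expansion with error $o(A^{-3})$ implies that
the moments up to order two exist and are given by its coefficients. They are $1$, $0$, and
$\Delta_m^2$, as claimed.

\section{Comparison with Previous Theories \label{com}}

The formula (\ref{rpa}) of Ref.~\cite{grass} is the case $N=1$ of the theorem. It is thus correct
at positive temperature, up to the shifts (\ref{disp}). The difficulty with the time contour does
not arise here, because the exact thermal state enters from the start through the Wick ordering.
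The case $N=2$ gives an error bound for the second-order approximation of Ref.~\cite{ohliger}.

At positive temperature the atomic frequencies carry many-particle continua, as seen numerically in
Ref.~\cite{strand}. Their width in Eq.~(\ref{var}) has the same scale $D^{-1/2}$ as the Gaussian
distribution of $J_\kk$ over the Brillouin zone \cite{vollhardt}. This suggests a simple picture.
A mode with $|J_\kk|\gg D^{-1/2}$ lies outside these continua and finds almost no states to decay
into. Such wave vectors form a small fraction of the zone, but they include the band edges and the
long wavelengths that govern the phase transition.

Stretched-exponential times from an optimally truncated expansion are familiar from the theory of
prethermalization \cite{abanin}. There the small parameter is the local strength of the
perturbation, which would be $\kappa/U$ here. That ratio stays fixed in our setting. The gain in
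Eq.~(\ref{small}) appears only in the thermal norm and after the mean-field part $S$ has been
removed.

\section{Summary and Outlook \label{sum}}

We have determined the excitation spectra of the BH model inside the mean-field Mott lobes, at any
positive temperature and to all orders in $1/D$. Wick ordering with respect to the interacting
state and the decoupling of lattice layers lead to the equation of motion (\ref{main1}). It yields
the dispersions (\ref{disp}), the linewidth bound (\ref{width}), and undamped oscillations up to
times $\exp(cD^{1/7})$. At the band center the same branches acquire the variance (\ref{var}).

The theorem is asymptotic in $D$. We have not evaluated its constants and make no quantitative
claim for $D=3$, nor do we claim that the exponent $1/7$ is optimal. The condition
$\kappa\chi_n<1$ enters the proof of the theorem only through Lemma~1. A sharper version of that
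lemma would extend the theorem towards the thermal phase boundary $\kappa g(0)=1$. For the phase
and amplitude modes of the SF one needs a comparable estimate in a state with broken symmetry,
which remains open.

\appendix
\section{Bounds on Thermal Averages \label{app}}

We prove Lemma 1 in three steps. The first turns Gaudin's proof of the thermal Wick theorem
\cite{gaudin} into an inequality, analogous to Newman's Gaussian inequality for ferromagnets
\cite{newman}. The other two follow Dobrushin's inductive treatment of polymer models
\cite{dobrushin}. See Ref.~\cite{ffu} for related expansions for lattice bosons.

\textit{One site.} Let $h_0=E(a^\dagger a)$, $a_+=\sum_{m\ge n}b_m$, and $a_-=\sum_{m<n}b_m$. The
commutator $[a_+,a]=-[a_-,a]$ has a single nonzero entry, which is negative. The commutator
$[a_+,a^\dagger]=1-[a_-,a^\dagger]$ is diagonal. Its entries are $0$, $n+1$, and $1$ for
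occupations below, equal to, and above $n$. Thus, entry by entry in the occupation basis and for
$s\ge0$,
\begin{align}
a_+a&\le aa_+, & a_+a^\dagger&\le a^\dagger a_++(n+1), &
a_+e^{-sh_0}&\le e^{-s\epsilon_n}e^{-sh_0}a_+,\nonumber\\
aa_-&\le a_-a, & a^\dagger a_-&\le a_-a^\dagger+n, &
e^{-sh_0}a_-&\le e^{s\epsilon_{n-1}}a_-e^{-sh_0}.
\end{align}
Let $I$ be a one-site average of operators $a$ and $a^\dagger$, ordered in imaginary time. It is a
trace of matrices with nonnegative entries. We split one annihilator as $a_++a_-$, so that
$I=I_++I_-$. Moving $a_+$ once around the trace to the right gives
\begin{equation}
I_+\le e^{-\beta\epsilon_n}I_++(n+1)\sum_je^{-s_j\epsilon_n}I_j .
\end{equation}
Here $s_j\in[0,\beta]$ is the cyclic time distance to the $j$th creator, and $I_j$ is the average
with both operators deleted. Moving $a_-$ to the left bounds $I_-$ in the same way. Together these
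bounds give $I\le\sum_j\hat g(s_j)I_j$, where
\begin{equation}
\hat g(s)=\frac{(n+1)e^{-s\epsilon_n}}{1-e^{-\beta\epsilon_n}}
+\frac{n\,e^{(\beta-s)\epsilon_{n-1}}}{1-e^{\beta\epsilon_{n-1}}},\qquad
\int_0^\beta\hat g(s)\,\mathrm{d}s=\chi_n .
\end{equation}
By iteration, $I$ is at most the sum over all Wick pairings with the propagator $\hat g$. In
particular $0<g(0)\le\chi_n$. We write $\hat g_\infty=\max\hat g$.

\textit{Loops.} For $\Lambda'\subset\Lambda$, let $\Xi(\Lambda')$ be the partition function divided
by its value without hopping. Its Dyson series is a sum over configurations of hops, that is,
directed bonds with imaginary times. The weight of a configuration is a product of hoppings and of
nonnegative one-site averages. The series converges absolutely, because the partition function
with hoppings $\bar J_{xy}=|J_{xy}|$ is finite for $U>0$.

We bound each one-site average by its pairings. The hops then decompose into closed loops, and the
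sum over configurations becomes $\sum_r\frac1{r!}\int\prod_{j=1}^r\nu(\mathrm{d}\xi_j)$. A loop
$\xi$ with $\ell$ hops carries the weight $\nu$, which is $1/\ell$ times its $\ell$ factors
$\bar J_{xy}$ and its $\ell$ propagators. We choose $\zeta>0$ with
$z\equiv e^{2\zeta}\kappa_1\chi_n<1$. On $\Omega$ we have
$(\bar J^\ell)_{xx}\le J_*\kappa_1^{\ell-1}$, so
\begin{equation}
\label{theta}
\int_{\xi\ni x}\nu(\mathrm{d}\xi)\,e^{2\zeta\ell}\le
\sum_{\ell\ge2}e^{2\zeta\ell}(\bar J^\ell)_{xx}\,\beta\hat g_\infty\chi_n^{\ell-1}
\le\frac{J_*\beta\hat g_\infty e^{2\zeta}z}{1-z}\equiv\vartheta .
\end{equation}
We fix $J_*$ so small that $e^\vartheta-1\le1-e^{-\zeta}$. This implies $\vartheta\le\zeta$.

Now give every loop an extra factor $e^{\zeta\ell}$. Let $\Sigma(A)$ be the total weight of the
families in which each loop is linked to a set of sites $A$ by a chain of loops sharing sites. Then
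\begin{equation}
\label{tree}
\Sigma(A)\le e^{\vartheta|A|}.
\end{equation}
This follows by induction on the allowed length of the chains. We single out the loops that meet
$A$. By the induction hypothesis, the other loops contribute at most $e^{\vartheta\ell}$ for each
singled-out loop of length $\ell$. Summing over the singled-out loops gives at most
$\exp[\int_{\xi\cap A\ne\emptyset}\nu(\mathrm{d}\xi)\,e^{(\zeta+\vartheta)\ell}]$, which is bounded
by $e^{\vartheta|A|}$ because of Eq.~(\ref{theta}).

\textit{Averages.} We show by induction on $|\Lambda'|$ that
$|\Xi(\Lambda')|\ge e^{-\zeta}|\Xi(\Lambda'\setminus x)|$ for $x\in\Lambda'$. Either no hop touches
$x$, or $x$ belongs to a connected component of hops on a set of sites $A$. In the second case the
remaining hops sum to $\Xi(\Lambda'\setminus A)$. By the induction hypothesis, its modulus is at
most $e^{\zeta|A|}|\Xi(\Lambda'\setminus x)|$. Since $|A|$ does not exceed the number of hops in the
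component, Eq.~(\ref{tree}) yields
\begin{equation}
\Big|\frac{\Xi(\Lambda')}{\Xi(\Lambda'\setminus x)}-1\Big|\le\Sigma(\{x\})-1\le1-e^{-\zeta}.
\end{equation}
This closes the induction. Hence $\Xi(\Lambda)\ne0$ and
$|\Xi(\Lambda\setminus A)/\Xi(\Lambda)|\le e^{\zeta|A|}$ for all $A$.

Finally, consider an average of $d$ annihilating letters at sites $x_j$ and $d$ creating letters at
sites $y_j$, at arbitrary imaginary times. We separate the hops connected to these sites. If $A$ is
the set of all sites involved, the other hops give $\Xi(\Lambda\setminus A)/\Xi(\Lambda)$. After
taking moduli, the sum over the levels turns the letters into $a$ and $a^\dagger$. The pairings now
produce $d$ open paths, and loops linked to them. A path with $\ell$ hops visits at most $\ell+1$
sites, and its time integrals are at most $\hat g_\infty\chi_n^\ell$. Using Eq.~(\ref{tree}) for the
loops, we bound the sum over levels by
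\begin{equation}
\sum_{\pi\in S_d}\prod_{j=1}^d\hat G(x_j,y_{\pi(j)}),\qquad
\hat G(x,y)=\hat g_\infty\sum_{\ell\ge0}e^{2\zeta(\ell+1)}\chi_n^\ell\,(\bar J^\ell)_{xy}.
\end{equation}
The matrix $\hat G$ is translation invariant, and
$\sum_y\hat G(x,y)\le C_1\equiv\hat g_\infty e^{2\zeta}/(1-z)$. This gives the first bound in
Eq.~(\ref{static}). In the second bound both words have charge one, so every pairing contains a
factor $\hat G$ that connects them. We use this factor to carry out the sum over $u$, and bound
each of the others by $C_1$. The time integral in Eq.~(\ref{kubo}) supplies the factor $\beta$.
\hfill$\Box$

\end{document}
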